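\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\allowdisplaybreaks

\begin{document}

\title[Stochastic forced compressible flows]
{Stochastic Forced Compressible Euler and Navier--Stokes Equations:
Global Smooth Solutions for Arbitrary Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

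\begin{abstract}
A classical theorem of Sideris \cite{Si} shows that smooth solutions of the
compressible Euler equations can break down in finite time. We prove that a
random force, acting in the momentum equation alone and driven by one Brownian
motion, prevents this with probability one. The force is the momentum times a
nonlocal scalar intensity. Its prefactor can be arbitrarily small, and it can
vanish as long as a Sobolev norm of the velocity stays below a prescribed level.
The result holds for all smooth data in every dimension. It covers the full Euler
system with or without vacuum, the barotropic Navier--Stokes system without
vacuum, and ideal magnetohydrodynamics. Since the density receives no noise, the
usual concave functions of the norm are not Lyapunov functions. We construct one
that agrees with the symmetrized energy for moderate velocities and is logarithmic
in the velocity for large ones. We also obtain the inviscid limit on every bounded
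time interval. Finally, we show that linear noise with a time-dependent intensity
gives global solutions with probability close to one, but in general not equal
to one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background of compressible fluid equations}

\subsubsection{Deterministic case}
Smooth flows of an ideal gas in $\mathcal O=\mathbb T^d$ or $\R^d$ are governed by
\begin{equation}\label{det}
\begin{cases}
\partial_t\rho+\dv(\rho u)=0,\qquad \partial_tS+u\cdot\nabla S=0,\\
\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla p=\nu\mathcal Lu .
\end{cases}
\end{equation}
Here $\rho$, $u$ and $S$ are the density, the velocity and the entropy, the
pressure is $p=e^S\rho^\gamma$ with $\gamma>1$, and
$\mathcal L=\Delta+\mu\nabla\dv$ with $\mu\ge0$. For $\nu=0$ this is the full
Euler system. For $\nu>0$ and $S\equiv0$ it is the barotropic Navier--Stokes
system.

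The Euler system is symmetrizable hyperbolic, so smooth solutions exist for a
short time \cite{Ka,Maj}. In general they are not global. Lax \cite{Lax} proved
blow-up in one dimension and Sideris \cite{Si} in three dimensions. Makino, Ukai
and Kawashima \cite{MUK} proved it for compactly supported gases. Viscosity does
not remove the problem: for certain $\gamma$, smooth solutions of the 3D
Navier--Stokes system implode \cite{MRRS,CGSS}.

\subsubsection{Stochastic case}
In the standard stochastic model of a compressible fluid \cite{BFH18}, an It\^o
force is added to the balance of momentum and the continuity equation is left
unchanged. One of the two basic examples in \cite{BFH20} is a force proportional
to the momentum. We consider this force with a scalar intensity $\Phi$ that may
depend on the state:
\begin{equation}\label{sto}
\begin{cases}
\partial_t\rho+\dv(\rho u)=0,\qquad \partial_tS+u\cdot\nabla S=0,\\
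d(\rho u)+[\dv(\rho u\otimes u)+\nabla p-\nu\mathcal Lu]\,dt=\Phi\,\rho u\,dW,
\end{cases}
\end{equation}
where $W$ is a real Brownian motion. For barotropic models of this type, local
smooth solutions were constructed in \cite{BFH18,BM} and, for very general noises
and pressure laws, by Karlsen, Tang and Wang \cite{KTW}. In the inviscid case,
global entropy solutions exist in one dimension \cite{BV}, while weak solutions
are not unique in dimensions two and three \cite{BFH20}.

\subsection{Well-posedness}
Noise is known to prevent blow-up in many incompressible models. Glatt-Holtz and
Vicol \cite{GV} obtained global smooth solutions of the 3D Euler equations with
high probability under a strong linear It\^o noise. For transport noise and the 3D
Navier--Stokes equations, see \cite{FL,Ag}. Probability one is reached with noises
$f(U)U\,dW$, where $U$ is the whole unknown and $f$ grows like a power of a norm;
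see Tang and Wang \cite{TW}, Bagnara, Maurelli and Xu \cite{BMX}, Crisan and Lang
\cite{CL}, and Hong, Li and Liu \cite{HLL}.

Less is known for hyperbolic systems and for degenerate noise. Kim \cite{Kim}
proved global existence with high probability for symmetric hyperbolic systems
with small data. The results of \cite{CL} include the inviscid shallow water
equations, but there the noise multiplies the depth of the fluid as well as its
velocity. Recently, Brandt and Kukavica \cite{BK} treated the incompressible 3D
Navier--Stokes equations with a noise acting through one velocity component. They
obtained global solutions with probability tending to one as the intensity grows.

These works leave two gaps.
\begin{itemize}
\item The almost sure results require noise on every unknown. In a gas, such a
noise creates and destroys mass, so it is not a force.
\item The result for degenerate noise uses viscosity on all the unknowns, and it
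does not give probability one.
\end{itemize}
To the best of our knowledge, it has remained open whether a random force can
prevent singularities of large compressible flows. We show that it can. Write
$|\cdot|_k$ for the norm of $H^k$, put $H^\infty=\bigcap_kH^k$, fix an integer
$r>d/2+1$, and let
\begin{equation}\label{Phi}
\Phi=\kappa\,(|u|_r-A)_+\,\big|\rho+\rho^{-1}+e^S+e^{-S}\big|_{L^\infty}^N\,
\big(1+|(\log\rho,S)|_{r+1}\big).
\end{equation}
The general statements are Theorems \ref{thG} and \ref{thC}.

\begin{theorem}\label{th1}
There is $N=N(d,\gamma,r)$ such that the following holds for all $A,\kappa>0$ and
$\nu\in[0,1]$, with $\Phi$ given by \eqref{Phi}.
\begin{enumerate}[(i)]
\item For every $(\log\rho_0,S_0,u_0)\in H^\infty$, Eq.~\eqref{sto} has a unique
solution such that $(\log\rho,S,u)\in C([0,\infty);H^\infty)$ almost surely.
\item On every bounded time interval, the solution is continuous in probability
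with respect to the initial value and $\nu$. In particular, the inviscid limit
holds.
\end{enumerate}
\end{theorem}

Thus shocks, implosion and the formation of vacuum are all excluded, with no
restriction on the size of the data or on the Mach number. The same theorem holds
for the Euler system with vacuum, and for compressible and incompressible ideal
magnetohydrodynamics (MHD) with no noise on the magnetic field; see Remark
\ref{ex}.

\subsection{Linear noise}
We next ask how much a linear noise can achieve. Precise statements are given in
Theorems \ref{thL} and \ref{thN}.

\begin{theorem}\label{th2}
\begin{enumerate}[(i)]
\item Given a bounded set of data in $H^\infty$ and $\epsilon>0$, there is a
deterministic piecewise constant function $\sigma$ such that, for
$\Phi=\sigma(t)$, each of these data has a global smooth solution with
probability at least $1-\epsilon$.
\item Let $\mathcal O=\R^d$, $\nu=0$ and $S\equiv0$. If the intensity is bounded
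on bounded time intervals, then every compactly supported smooth solution with
positive mass blows up with positive probability.
\end{enumerate}
\end{theorem}

\subsection{Nonlocal stochastic forcing}
The force in \eqref{sto} conserves mass and leaves the entropy constant along
particle paths. On the torus it also preserves the condition $\int\rho u=0$.
With the choice \eqref{Phi}, the solution coincides with the deterministic one
until $|u|_r$ first reaches $A$. Noise that acts only above a threshold already
appears in \cite{BMX,CL}. There the threshold is optional, whereas our proof
relies on it.

As in \cite{TW,BMX,CL,HLL}, the intensity is designed for the purpose and is not
derived from a physical model, and the It\^o interpretation is essential to the
argument. We do not treat heat conduction. We also do not decide whether a large
\emph{constant} intensity gives global solutions with high probability for large
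data.

\subsection{Strategy of the proof}
The underlying mechanism is the negative It\^o correction of a concave function.
It goes back to Khasminskii \cite{Kh} and is used with nonlocal intensities in
\cite{TW,BMX,CL,HLL}. Let $y=|u|_r$, and let $Q$ be the symmetrized $H^r$-energy
of the unforced variables $q=(\log\rho,S)$.

$\bullet$ \textbf{Failure of the usual Lyapunov function.}
The noise contributes $\Phi^2\vartheta(1-2\vartheta)$ to the drift of
$\log(Q+y^2)$, where $\vartheta=y^2/(Q+y^2)$. If all unknowns were forced, we
would have $\vartheta=1$ and a gain of $\Phi^2$. A sound wave has
$\vartheta\approx1/2$, so nothing is gained, and for $\vartheta<1/2$ the
contribution has the wrong sign.

$\bullet$ \textbf{Loss of a derivative.}
One may apply the concave function to the velocity only, as in the functional of
\cite{BK}, which is quadratic in the unforced part and logarithmic in the forced
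part. Here this destroys the cancellation between the pressure gradient and the
divergence of the velocity. The remainder contains $|q|_{r+1}$, and there is no
dissipation of $q$ to absorb it.

$\bullet$ \textbf{Matching at the threshold.}
We use $Q+F(y^2)$, where $F$ is the identity up to $A^2$ and is continued as a
$C^1$ logarithm. The cancellation is then exact for $y\le A$. For $y>A$ the
remainder is of size $(y-A)|q|_{r+1}$, and the It\^o correction $-A^2\Phi^2$
absorbs it. Every other error term contains a factor $y$, so it is linear in $Q$
for bounded $y$.

$\bullet$ \textbf{Recovery of the derivative.}
The same estimate shows that $\int\Phi^2dt$ is finite, although $\Phi$ depends on
a norm that has not yet been bounded. With this information, the ordinary energy
estimate bounds that norm and excludes blow-up.

Section \ref{sec2} collects notation and operator estimates. Section \ref{sec3}
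proves global well-posedness, and Section \ref{sec4} treats linear noise. Two
auxiliary proofs are given in Section \ref{app}.

\section{Preliminaries}\label{sec2}

\subsection{Notations and definitions}
We denote the $L^2(\mathcal O)$ product by $(\cdot,\cdot)$ and put
$|f|_k^2=\sum_{|\alpha|\le k}|\partial^\alpha f|_{L^2}^2$. A subset of $H^\infty$
is bounded if it is bounded in every $H^k$. Throughout, $r>d/2+1$ is an integer
and $m=r+1$, so that
\[
|f|_{W^{1,\infty}}\lesssim|f|_r,\qquad
|\nabla^2f|_{L^\infty}\lesssim|\nabla f|_r\lesssim|f|_m .
\]
We use the Moser inequalities; see \cite[Chapter 2]{Maj} or
\cite[Chapter 13]{Tay}.

\begin{lemma}
For $k\ge1$, $|\alpha|\le k$ and a smooth function $h$,
\begin{align}
|\partial^\alpha(fg)-f\partial^\alpha g|_{L^2}
&\lesssim|\nabla f|_{L^\infty}|g|_{k-1}+|\nabla f|_{k-1}|g|_{L^\infty},\label{mo1}\\
|\nabla(h(q))|_{k-1}
&\lesssim\max_{1\le i\le k}|h^{(i)}(q)|_{L^\infty}(1+|q|_{L^\infty})^{k-1}|q|_k .
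\label{mo2}
\end{align}
If $k>d/2$, then $H^k$ is an algebra and $q\mapsto h(q)-h(0)$ is Lipschitz on its
bounded sets.
\end{lemma}

For $\eps\in(0,1]$ let
$\partial_j^\eps f=(f(\cdot+\eps e_j)-f(\cdot-\eps e_j))/(2\eps)$, and let
$\partial_j^0=\partial_j$. These operators are skew-adjoint and commute with
derivatives. Moreover, $|\partial_j^\eps f|\le|\partial_jf|$ in the norms of
$L^\infty$ and $H^k$, and
\begin{equation}\label{fd}
|\partial_j^\eps(af)-a\partial_j^\eps f|_{L^2}\le|\partial_ja|_{L^\infty}|f|_{L^2},
\qquad |(\partial_j^\eps-\partial_j)f|_k\le\eps|f|_{k+2}.
\end{equation}

The Brownian motion $W$ is defined on a stochastic basis
$(\Omega,\mathscr F,(\mathscr F_t),\PP)$ satisfying the usual conditions. The
letter $\cM$ stands for a continuous local martingale starting at $0$, which may
change from line to line. The notation $dX\le a\,dt+d\cM$ means that
$X-\int_0^\cdot a\,dt-\cM$ is nonincreasing.

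\subsection{Quasilinear operators}
The unknown is $U=(q,u)$, where $u$ takes values in $\R^d$ and the unforced
variables $q$ take values in $\R^n$. For $V=(\varphi,v)$ and $\nu\in[0,1]$, define
\[
\cN_\nu(U)V=
\begin{pmatrix}
u\cdot\nabla\varphi+\sum_jD_j(q)\partial_jv\\[1mm]
\mathcal P\big[u\cdot\nabla v+\sum_jK_j(q)\partial_j\varphi
-\nu\lambda(q)\mathcal Lv\big]
\end{pmatrix}.
\]
Here $\mathcal P$ is either the identity or the Leray projection. In the second
case all velocity fields are required to be divergence free. Replacing every
$\partial_j$ by $\partial_j^\eps$ gives operators $\mathcal L^\eps$ and
$\cN^\eps_\nu$.

\begin{hypothesis}\label{hS}
The functions $D_j:\R^n\to\R^{n\times d}$, $K_j:\R^n\to\R^{d\times n}$ and
$\lambda:\R^n\to(0,\infty)$ are smooth and satisfy the following conditions.
\begin{enumerate}
\item[$(\mathbf H_1)$] There is a smooth symmetric positive definite matrix $G(q)$
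with $GD_j=K_j^{\top}$ for all $j$.
\item[$(\mathbf H_2)$] There is a smooth $\beta:\R^n\to[1,\infty)$ with
$|q|\le\beta(q)$ and $|D_j^\top\nabla\beta|\le C\beta$. Each of $G^{-1}$,
$1/\lambda$, $D_j$, $K_j$, $G$, $\lambda$, and each derivative of the last four,
is bounded by a constant times a power of $\beta$.
\end{enumerate}
\end{hypothesis}

This hypothesis is in force from now on. We put $b(q)=\sup_x\beta(q(x))$ and
\[
\langle V,V'\rangle_{k,q}=\sum_{|\alpha|\le k}
\big[(G(q)\partial^\alpha\varphi,\partial^\alpha\varphi')
+(\partial^\alpha v,\partial^\alpha v')\big],\qquad
\cE_k=1+\langle U,U\rangle_{k,q}.
\]
The form $\langle V,V\rangle_{k,q}$ is equivalent to $|V|_k^2$, with constants
depending only on $|q|_{L^\infty}$. The next estimates are proved in Section
\ref{app}.

\begin{lemma}\label{tame}
For each $k\ge r$ there is an increasing function $C_k$ such that, for all
$\eps,\nu\in[0,1]$ and $U,V\in H^\infty$,
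\begin{equation}\label{t1}
-\langle\cN^\eps_\nu(U)V,V\rangle_{k,q}\le C_k(|U|_r)\Big[|V|_k^2
+\big(|\nabla V|_{L^\infty}+\nu|\nabla^2v|_{L^\infty}\big)|U|_k|V|_k\Big].
\end{equation}
If $\eps>0$ and $k\ge m$, it suffices that $U,V\in H^k$. Moreover, with
$\lambda=\lambda(q)$,
\begin{align}\label{t2}
\sum_{|\alpha|\le k}(\partial^\alpha(\lambda\mathcal L^\eps v),\partial^\alpha v)
\le{}&-(\inf_x\lambda)|\nabla^\eps v|_k^2\\
&+C\big(|\nabla\lambda|_{L^\infty}|\nabla^\eps v|_k
+|\nabla\lambda|_{k-1}|\nabla^2v|_{L^\infty}\big)|v|_k .\nonumber
\end{align}
\end{lemma}

\section{Well-posedness}\label{sec3}

Subsection \ref{s31} states the results. Subsection \ref{s32} constructs the
maximal solution, and Subsection \ref{s33} contains the Lyapunov estimate. The
proofs are completed in Subsections \ref{s34} and \ref{s35}.

\subsection{Mathematical framework and main results}\label{s31}
With $JU=(0,u)$, we study
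\begin{equation}\label{eq}
dU+\cN_\nu(U)U\,dt=\Phi(U)JU\,dW,\qquad U(0)=U_0\in H^\infty .
\end{equation}

\begin{definition}
Let $\tau>0$ be a predictable stopping time. A \emph{local solution} on $[0,\tau)$
is an adapted process with paths in $C([0,\tau);H^\infty)$ that satisfies the
integral form of \eqref{eq} in every $H^k$. It is \emph{global} if $\tau=\infty$
almost surely.
\end{definition}

Let $\ell$ be the exponent given by Lemma \ref{energy} below. It depends only on
$r$ and on the coefficients in Hypothesis \ref{hS}.

\begin{hypothesis}\label{hP}
The map $\Phi:H^m\to\R$ is Lipschitz on bounded sets, and there are $A,\kappa>0$
and $C_0\ge0$ such that
\begin{enumerate}
\item[$(\mathbf H_\Phi^1)$] $|\Phi(U)|\le C_0$ whenever $|u|_r\le A$;
\item[$(\mathbf H_\Phi^2)$]
$|\Phi(U)|+C_0\ge\kappa\,(|u|_r-A)_+\,b(q)^\ell\,(1+|q|_m)$ for all $U$.
\end{enumerate}
\end{hypothesis}

An example is $\Phi=\sigma_0+\kappa(|u|_r-A)_+b(q)^N(1+|q|_m)$ with $N\ge\ell$ and
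$\sigma_0\in\R$.

\begin{remark}\label{ex}
The following systems satisfy Hypothesis \ref{hS}.

(a) \emph{System \eqref{sto}.} Take $q=(\log\rho,S)$, $\lambda=1/\rho$,
$\beta=\rho+\rho^{-1}+e^S+e^{-S}$, and
\[
D_j=\begin{pmatrix}e_j^\top\\0\end{pmatrix},\qquad
K_j=\frac p\rho\,(\gamma e_j,\ e_j),\qquad
G=\frac p\rho\begin{pmatrix}\gamma&1\\1&2\end{pmatrix}.
\]
Hence Theorem \ref{th1} follows from the two theorems below, with $N=\ell$.

(b) \emph{The Euler system with vacuum.} Let $\nu=0$ and $\lambda=1$. Following
\cite{MUK}, take $q=(\pi,S)$ with $\pi=p^{(\gamma-1)/(2\gamma)}$. Then
\[
D_j=\tfrac{\gamma-1}2\pi\begin{pmatrix}e_j^\top\\0\end{pmatrix},\quad
K_j=\tfrac{2\gamma}{\gamma-1}e^{S/\gamma}\pi\,(e_j,\ 0),\quad
G=\operatorname{diag}\Big(\tfrac{4\gamma}{(\gamma-1)^2}e^{S/\gamma},1\Big),
\]
and we take $\beta=1+\pi^2+e^S+e^{-S}$. The equation for $\pi$ preserves its sign
along particle paths. In these variables the velocity equation is imposed in the
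vacuum region as well.

(c) \emph{Compressible ideal MHD.} Append the magnetic field $B$ to the variables
in (a). The new blocks are
\[
D_jv=v_jB-B_jv,\qquad K_j\varphi=\rho^{-1}\big((B\cdot\varphi)e_j-B_j\varphi\big),
\qquad G=\rho^{-1}I,
\]
and $|B|^2$ is added to $\beta$.

(d) \emph{Incompressible ideal MHD.} Take $q=B$, $D_j=K_j=-B_jI$, $G=I$,
$\lambda=1$, $\beta=1+|B|^2$, and let $\mathcal P$ be the Leray projection.

In (c) and (d) we have $\partial_t\dv B+\dv(u\dv B)=0$, so the constraint
$\dv B=0$ is propagated.
\end{remark}

\begin{theorem}\label{thG}
Under Hypotheses \ref{hS} and \ref{hP}, Eq.~\eqref{eq} has a unique global
solution for every $U_0\in H^\infty$ and $\nu\in[0,1]$. For each $T>0$,
\begin{equation}\label{mom}
\sup_{\nu\in[0,1]}\ \sup_{t\le T}\ \EE\big[b(q(t))^\ell+\log(1+|q(t)|_r)\big]<\infty .
\end{equation}
\end{theorem}

\begin{theorem}\label{thC}
Under the same hypotheses, let $U_0^i\to U_0$ in $H^\infty$ and $\nu_i\to\nu$ in
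$[0,1]$. Then the corresponding solutions satisfy
$\sup_{t\le T}|U^i(t)-U(t)|_k\to0$ in probability, for all $T$ and $k$.
\end{theorem}

\subsection{Approximating sequence and passage to the limit}\label{s32}
Here we only use that $\Phi$ is Lipschitz on bounded sets of $H^m$. The arguments
apply without change to a deterministic, locally bounded, measurable intensity
$\Phi=\sigma(t)$.

Fix $R>|U_0|_m$ and a Lipschitz function $\chi_R:[0,\infty)\to[0,1]$ that equals
$1$ on $[0,R]$ and $0$ on $[R+1,\infty)$. With $\chi=\chi_R(|U|_m)$, consider the
truncated difference scheme (cf.~\cite{Fr})
\begin{equation}\label{tr}
dU+\chi\,\cN^\eps_\nu(U)U\,dt=\chi\,\Phi(U)JU\,dW,\qquad U(0)=U_0 .
\end{equation}
Its solutions satisfy $|U|_m\le R+1$, because the coefficients vanish outside this
ball.

For a solution of \eqref{eq} or \eqref{tr}, the component $q$ is $C^1$ in time,
and $|\partial_t(G(q))|_{L^\infty}$ is bounded by an increasing function of
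$|U|_r$. It\^o's formula and \eqref{t1} with $V=U$ therefore give, after enlarging
$C_k$,
\begin{equation}\label{Ek}
d\cE_k\le\Big[C_k(|U|_r)\big(1+\nu|\nabla^2u|_{L^\infty}\big)+\Phi^2\Big]\cE_k\,dt
+d\cM,\qquad k\ge r .
\end{equation}

\begin{proposition}\label{local}
Eq.~\eqref{eq} has a local solution on an interval $[0,\tau^*)$, and any two local
solutions agree on their common interval of existence. The times
$\tau_R=\inf\{t:|U(t)|_m\ge R\}$ increase to $\tau^*$, and $\tau_R<\tau^*$ on
$\{\tau^*<\infty\}$.
\end{proposition}

\begin{proof}
\textbf{Step 1: uniform bounds.} For $\eps>0$ and $k\ge m$, the coefficients of
\eqref{tr} are Lipschitz on bounded sets of $H^k$. So \eqref{tr} has a unique
solution in $H^k$ up to an explosion time. The bracket in \eqref{Ek} is bounded by
a constant depending on $k$ and $R$. Lemma \ref{super} yields
\begin{equation}\label{ub}
\PP\Big(\sup_{t\le T}|U(t)|_k\ge L\Big)\le C_{k,R,T}\,\frac{1+|U_0|_k^2}{L^2}.
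\end{equation}
Thus there is no explosion and the paths are continuous in $H^\infty$. The bound
is uniform in $\eps$ and $\nu$. It also holds for any $H^\infty$-valued solution
with $\eps=0$.

\textbf{Step 2: differences.} Let $U$ and $U'$ solve \eqref{tr} with parameters
$(\eps,\nu,U_0)$ and $(\eps',\nu',U_0')$, where $\eps,\eps'\in[0,1]$. Put $V=U-U'$
and $\delta=\eps+\eps'+|\nu-\nu'|$. Then
\[
dV+[\chi\cN^\eps_\nu(U)V+\mathcal R]\,dt=\mathcal G\,dW,\qquad
\mathcal R=\big(\chi\cN^\eps_\nu(U)-\chi'\cN^{\eps'}_{\nu'}(U')\big)U',
\]
where $\mathcal G=\chi\Phi(U)JU-\chi'\Phi(U')JU'$. We have
$|\mathcal G|_m\le C_R|V|_m$. By \eqref{fd} and the algebra property,
$|\mathcal R|_m\le C_R(|V|_m+\delta)|U'|_{m+3}$.

Apply It\^o's formula to $X=\langle V,V\rangle_{m,q}+\delta^2$ and use \eqref{t1}
with $k=m$. Until $|U'|_{m+3}$ reaches $L$, we get
$dX\le C_{R,L}X\,dt+d\cM$. Lemma \ref{super} and \eqref{ub} give, for every
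$a>0$,
\begin{equation}\label{diff}
\PP\Big(\sup_{t\le T}|V(t)|_m\ge a\Big)\le
C_{R,L,T}\frac{|U_0-U_0'|_m^2+\delta^2}{a^2}
+C_{R,T}\frac{1+|U_0'|_{m+3}^2}{L^2}.
\end{equation}

\textbf{Step 3: the limit.} By \eqref{diff}, the solutions of \eqref{tr} are
Cauchy in probability in $C([0,T];H^m)$ as $\eps\to0$. By \eqref{ub} and
interpolation, the same is true in every $C([0,T];H^k)$. All terms of \eqref{tr}
converge in probability, so the limit $U^R$ solves \eqref{tr} with $\eps=0$.

A local solution of \eqref{eq} solves \eqref{tr} with $\eps=0$ until its
$H^m$-norm reaches $R$. Step 2 with $\delta=0$, stopped at such times, proves
uniqueness. In particular, $U^{R'}=U^R$ for $R'>R$ until $|U^R|_m$ reaches $R$.
Gluing the processes $U^R$ gives the solution. The last assertion follows from the
continuity of the paths.
\end{proof}

\subsection{Energy estimates}\label{s33}
Let $U$ be the solution from Proposition \ref{local}. On $[0,\tau^*)$, put
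\[
y=|u|_r,\quad
Q=\sum_{|\alpha|\le r}(G(q)\partial^\alpha q,\partial^\alpha q),\quad
\mathcal X=2\sum_{|\alpha|\le r}\sum_j
(K_j(q)\partial_j\partial^\alpha q,\partial^\alpha u).
\]
The term $\mathcal X$ is the exchange of energy between $q$ and $u$.

\begin{lemma}\label{energy}
There are $\ell\ge1$ and $C,c>0$, independent of $\Phi$, $\nu$ and $U_0$, such
that the following holds with $\Gamma=b(q)^\ell$. We have
\begin{equation}\label{bal}
\dot Q=\mathcal X+R_1,\qquad
d(y^2)=(-\mathcal X+R_2+\Phi^2y^2)\,dt+2\Phi y^2\,dW,
\end{equation}
where
\begin{gather}
|\mathcal X|\le C\Gamma y|q|_m,\qquad |R_1|\le C\Gamma yQ,\label{e1}\\
R_2\le C\big(y^3+\Gamma yQ+\Gamma y^2Q\big)-c\nu\Gamma^{-1}|\nabla u|_r^2 .\label{e2}
\end{gather}
Moreover, $\Gamma$ is locally Lipschitz in time, and
\begin{equation}\label{e3}
|\dot\Gamma|\le C\Gamma y,\qquad |q|_r^2\le C\Gamma Q,\qquad Q\le C\Gamma|q|_r^2 .
\end{equation}
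\end{lemma}

\begin{proof}
In this proof, $f\preceq g$ means that $f\le Cb(q)^ig$ for some $C$ and $i$
depending only on $r$ and the coefficients. The exponent $\ell$ is the largest $i$
that occurs.

By $(\mathbf H_2)$ we have $|q|_r^2\preceq Q\preceq|q|_r^2$ and
$|\mathcal X|\preceq y|q|_m$. Since $r-1>d/2$, \eqref{mo2} gives
\[
|\nabla(h(q))|_{L^\infty}+|\nabla(h(q))|_{r-1}\preceq|q|_r,\qquad
h\in\{D_j,K_j,\lambda\}.
\]
Hence \eqref{mo1} yields, for $|\alpha|\le r$,
\begin{gather}
|[\partial^\alpha,u\cdot\nabla]q|_{L^2}
+|[\partial^\alpha,D_j(q)]\partial_ju|_{L^2}\preceq y|q|_r,\label{c1}\\
|[\partial^\alpha,u\cdot\nabla]u|_{L^2}\lesssim y^2,\qquad
|[\partial^\alpha,K_j(q)]\partial_jq|_{L^2}\preceq|q|_r^2 .\label{c2}
\end{gather}

Differentiate $Q$. The commutators \eqref{c1} contribute $\preceq y|q|_r^2$. After
an integration by parts, the time derivative of $G(q)$ and the transport term
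combine into
\[
\big([(\partial_t+u\cdot\nabla)G(q)+G(q)\dv u]\,\partial^\alpha q,
\partial^\alpha q\big).
\]
Since $(\partial_t+u\cdot\nabla)q=-\sum_jD_j\partial_ju$, its modulus is also
$\preceq y|q|_r^2$. By $(\mathbf H_1)$, the remaining terms are
\[
-2(GD_j\partial_j\partial^\alpha u,\partial^\alpha q)
=2(\partial^\alpha u,K_j\partial_j\partial^\alpha q)
+2\big(\partial^\alpha u,\partial_j(K_j(q))\,\partial^\alpha q\big).
\]
The first terms on the right sum to $\mathcal X$, and the second ones have modulus
$\preceq y|q|_r^2$. This proves the assertions about $Q$.

Next apply It\^o's formula to $y^2$. The projection $\mathcal P$ drops out, since
it is orthogonal and fixes $\partial^\alpha u$. By \eqref{c2}, the transport term
contributes at most $Cy^3$. The terms with $K_j$ contribute $-\mathcal X$ and an
error $\preceq y|q|_r^2$. For the viscous term we use \eqref{t2} with $\eps=0$ and
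the bound $|\nabla^2u|_{L^\infty}\lesssim|\nabla u|_r$. Its contribution is at most
\[
-2\nu(\inf\lambda)|\nabla u|_r^2+C\nu b(q)^i|q|_r|\nabla u|_r\,y .
\]
Young's inequality and $1/\lambda\preceq1$ give \eqref{e2}.

Finally, along each trajectory of $u$, $(\mathbf H_2)$ gives
\[
\Big|\frac d{dt}\log\beta(q)\Big|
=\beta^{-1}\Big|\sum_j\nabla\beta\cdot D_j\partial_ju\Big|\le Cy .
\]
Taking suprema in space, we obtain
$|\log b(q(t))-\log b(q(s))|\le C\int_s^ty\,dt'$ for $s<t$. This proves the bound
on $\dot\Gamma$.
\end{proof}

We now define the Lyapunov function. Let
\[
F(s)=\begin{cases}s,&0\le s\le A^2,\\ A^2+A^2\log(s/A^2),&s\ge A^2,\end{cases}
\qquad Z=1+Q+F(y^2),\qquad \cV=\log Z+\Gamma .
\]
Put also $\mathcal D=c\nu F'(y^2)\Gamma^{-1}|\nabla u|_r^2$.

\begin{lemma}\label{lyap}
Under Hypothesis \ref{hP}, there is $C$ independent of $\nu$ and $U_0$ such that
\begin{equation}\label{LV}
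d\cV\le\Big[C\cV-\frac{\frac12A^2\Phi^2+\mathcal D}{Z}\Big]dt+d\cM
\qquad\text{on }[0,\tau^*).
\end{equation}
\end{lemma}

\begin{proof}
Write $z=(y-A)_+$ and $\Psi=z\Gamma(1+|q|_m)$. Constants may depend on $A$,
$\kappa$ and $C_0$.

\textbf{Step 1: the equation for $Z$.} The function $F$ is $C^1$ and piecewise
$C^2$, and $F'$ is Lipschitz. It\^o's formula therefore applies to $F(y^2)$, and
we may set $F''(A^2)=0$. With $F'$ and $F''$ evaluated at $y^2$, \eqref{bal} gives
\[
dZ=\big[(1-F')\mathcal X+R_1+F'R_2+\Phi^2(y^2F'+2y^4F'')\big]dt+d\cM .
\]
If $y>A$, the last term in the bracket equals $-A^2\Phi^2$. If $y\le A$, it equals
$y^2\Phi^2$, and $|\Phi|\le C_0$ by $(\mathbf H_\Phi^1)$. In both cases it is at
most $-A^2\Phi^2+2A^2C_0^2$.

Since $F'=\min\{1,A^2/y^2\}$, we have
\[
0\le(1-F')y\le2z,\qquad 0<F'\le1,\qquad F'y^2\le A^2,\qquad y\le A+z .
\]
By \eqref{e1} and \eqref{e2}, it follows that
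\[
(1-F')|\mathcal X|\le C\Psi,\qquad R_1+F'R_2\le C\Gamma(1+z)Z-\mathcal D .
\]
Therefore
\begin{equation}\label{dZ}
dZ\le\big[C\Psi+C\Gamma(1+z)Z-A^2\Phi^2-\mathcal D\big]dt+d\cM .
\end{equation}

\textbf{Step 2: absorption.} By $(\mathbf H_\Phi^2)$,
$\Phi^2\ge\frac12\kappa^2\Psi^2-C_0^2$. With $c_1=A^2\kappa^2/8$, this gives
\[
C\Psi-\tfrac12A^2\Phi^2\le C\Psi-2c_1\Psi^2+\tfrac12A^2C_0^2\le C'-c_1\Psi^2 .
\]
The It\^o correction of $\log Z$ is nonpositive and $Z\ge1$. Also
$\dot\Gamma\le C\Gamma(1+z)$ by \eqref{e3}. Hence \eqref{dZ} implies
\begin{equation}\label{dV}
d\cV\le\Big[C\Gamma(1+z)-c_1\frac{\Psi^2}Z
-\frac{\frac12A^2\Phi^2+\mathcal D}Z\Big]dt+d\cM .
\end{equation}
Now $F(y^2)\le A^2+2A^2\log(1+z/A)\le C(1+z)^{1/2}$. Together with \eqref{e3},
this gives $Z\le C\Gamma(1+|q|_m)^2(1+z)^{1/2}$. Consequently, for some $c_2>0$,
\[
C\Gamma(1+z)-c_1\frac{\Psi^2}Z
\le\Gamma\,\sup_{\zeta\ge0}\Big[C(1+\zeta)-\frac{c_2\zeta^2}{(1+\zeta)^{1/2}}\Big]
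\le C'\Gamma\le C'\cV .
\]
Inserting this in \eqref{dV} proves \eqref{LV}.
\end{proof}

\subsection{Proof of Theorem \ref{thG}}\label{s34}
Fix $T>0$ and put $\bar T=T\wedge\tau^*$. Lemmas \ref{lyap} and \ref{super} show
that, almost surely,
\[
\sup_{t<\bar T}\cV(t)<\infty,\qquad
\int_0^{\bar T}\frac{\Phi^2+\mathcal D}Z\,dt<\infty .
\]
Thus $Z$ and $\Gamma$ are bounded on $[0,\bar T)$. Since $F(s)\to\infty$ as
$s\to\infty$, the process $y$ is bounded and $F'(y^2)$ is bounded away from zero.
By \eqref{e3}, $|q|_r$ is bounded as well. We conclude that, almost surely,
\begin{equation}\label{fin}
\sup_{t<\bar T}|U(t)|_r<\infty,\qquad
\int_0^{\bar T}\big(\Phi^2+\nu|\nabla u|_r^2\big)dt<\infty .
\end{equation}

Now take $k=m$ in \eqref{Ek}, and denote the bracket there by $a(t)$. Since
$|\nabla^2u|_{L^\infty}\lesssim|\nabla u|_r$, \eqref{fin} gives
$\int_0^{\bar T}a\,dt<\infty$. By Lemma \ref{super}, the process
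$\exp(-\int_0^ta\,ds)\,\cE_m(t)$ is almost surely bounded on $[0,\tau^*)$. Hence
$\cE_m$ is bounded on $[0,\bar T)$. As $|q|_{L^\infty}$ is bounded there, so is
$|U|_m$.

On $\{\tau^*\le T\}$, Proposition \ref{local} gives $\tau_R<\bar T$ and
$|U(\tau_R)|_m=R$ for all large $R$. This event therefore has probability zero.
Since $T$ is arbitrary, $\tau^*=\infty$ almost surely. Uniqueness is part of
Proposition \ref{local}.

Finally, Lemma \ref{super} and Fatou's lemma give $\EE\cV(t)\le e^{Ct}\cV(0)$. By
\eqref{e3}, $\Gamma+\log(1+|q|_r)\le C\cV$, and \eqref{mom} follows. \qed

\subsection{Proof of Theorem \ref{thC}}\label{s35}
Let $R>\sup_i|U_0^i|_m$, and let $U^{i,R}$ and $U^R$ be the solutions of
\eqref{tr} with $\eps=0$. By \eqref{diff}, \eqref{ub} and interpolation,
$U^{i,R}\to U^R$ in probability in $C([0,T];H^k)$ for every $k$. On the event
\[
\Big\{\sup_{t\le T}|U|_m<R-1\Big\}\cap\Big\{\sup_{t\le T}|U^{i,R}-U^R|_m<1\Big\},
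\]
neither truncation is active, so $U^R=U$ and $U^{i,R}=U^i$ on $[0,T]$. By Theorem
\ref{thG}, the probability of the first set tends to one as $R\to\infty$. It
remains to let $i\to\infty$ and then $R\to\infty$. \qed

\section{Linear noise}\label{sec4}

\subsection{Main results}
In this section Hypothesis \ref{hP} is not assumed. We write
\[
M_t=\exp\Big(\int_0^t\Phi\,dW-\frac12\int_0^t\Phi^2ds\Big).
\]
As in \cite{GV,BFH20}, we use that division by $M$ removes the stochastic
integral. Indeed, if $du=f\,dt+\Phi u\,dW$, then
\begin{equation}\label{w}
\partial_t(u/M)=f/M .
\end{equation}

\begin{theorem}\label{thL}
Let $\mathscr B\subset H^\infty$ be bounded, and let $\nu\in[0,1]$ and
$\epsilon\in(0,1)$. There is a deterministic step function
$\sigma:[0,\infty)\to[0,\infty)$, with finitely many jumps on bounded intervals,
such that for $\Phi=\sigma(t)$ and every $U_0\in\mathscr B$ we have
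$\PP(\tau^*=\infty)\ge1-\epsilon$.
\end{theorem}

\begin{theorem}\label{thN}
Consider Remark \ref{ex}(b) on $\R^d$ with $S\equiv0$. Let $(\pi_0,u_0)$ be smooth
and compactly supported, with $\pi_0\ge0$ and $\pi_0\not\equiv0$. There is $T_0$,
depending only on $d$, $\gamma$ and the data, with the following property. Let
$T>T_0$, let $\Phi$ be progressively measurable with $\int_0^T\Phi^2dt<\infty$
almost surely, and suppose that an $H^\infty$-valued solution exists on $[0,T]$
almost surely. Then $M$ is not a martingale on $[0,T]$.
\end{theorem}

If $\Phi$ is bounded on $[0,T]$ by a deterministic constant, then $M$ is a
martingale, so $\PP(\tau^*\le T)>0$. This is Theorem \ref{th2}(ii). For these
data, the intensities of Theorem \ref{thG} necessarily make $M$ a strict local
martingale.

\subsection{Proof of Theorem \ref{thL}}
The statement does not involve $r$, so we may take $r>d/2+2$. We first show that a
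short strong pulse of noise nearly stops the fluid. An initial layer of this kind
is used in \cite{BK}.

\begin{lemma}\label{pulse}
Let $\mathscr B\subset H^\infty$ be bounded and $\delta\in(0,1)$. There are
$\eta,\sigma>0$ and a bounded set $\mathscr B'\subset H^\infty$ with the following
property. If $\Phi\equiv\sigma$ and $U_0\in\mathscr B$, then with probability at
least $1-\delta$,
\[
\tau^*>\eta,\qquad U(\eta)\in\mathscr B',\qquad |U(\eta)-(q_0,0)|_{r+2}\le\delta .
\]
\end{lemma}

\begin{proof}
We take $\sigma^2=\Theta/\eta$ and choose $\Theta$, $L$ and $\eta$ in this order.
The law of $M_\eta$ depends only on $\Theta$, and $M_\eta\to0$ in probability as
$\Theta\to\infty$. Fix $\Theta$ so that
$M_\eta\sup_{\mathscr B}|u_0|_{r+2}\le\delta/2$ with probability at least
$1-\delta/4$.

Let $\varsigma$ be the first time at which $|U|_{r+4}\ge L$. Up to $\varsigma$,
the drift of $U$ is bounded in $H^{r+2}$ by a constant $C_L$. If
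$C_L\eta\le\delta/4$, then $|q-q_0|_{r+2}\le\delta/4$ on $[0,\eta\wedge\varsigma]$.
On this interval $\cE_k$ is therefore equivalent to $1+|U|_k^2$, with constants
independent of $L$. By \eqref{Ek} and Lemma \ref{super},
\begin{equation}\label{pb}
\PP\Big(\sup_{t\le\eta\wedge\varsigma}|U|_k\ge L'\Big)
\le\frac{C_{k,\mathscr B}\,e^{C_{k,L}\eta+\Theta}}{(L')^2},\qquad k\ge r .
\end{equation}
Choose $L$ with $C_{r+4,\mathscr B}\,e^{1+\Theta}\le\delta L^2/4$. Then choose
$\eta$ with $C_{r+4,L}\eta\le1$ and $C_L\eta\le\delta^2/16$. By \eqref{pb},
$\PP(\varsigma\le\eta)\le\delta/4$.

On $\{\varsigma>\eta\}$ we have $\tau^*>\eta$, and \eqref{w} gives
\[
|u(\eta)|_{r+2}\le M_\eta|u_0|_{r+2}+C_L\int_0^\eta\frac{M_\eta}{M_s}\,ds .
\]
The last term has expectation $C_L\eta$, so it exceeds $\delta/4$ with probability
at most $\delta/4$. Finally, choose radii $L'=L_k$ for which the right-hand sides
of \eqref{pb} sum over $k$ to at most $\delta/4$. Put
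$\mathscr B'=\{U:|U|_k\le L_k\text{ for all }k\ge r\}$. The four exceptional events
have total probability at most $\delta$.
\end{proof}

We build $\sigma$ from alternating pulses and pauses, starting with a pulse at
time $0$. During a pause $\sigma=0$. As long as $y\le1$ during a pause, Lemma
\ref{energy} and \eqref{Ek} give
\begin{equation}\label{pause}
\frac d{dt}\log\Gamma\le C,\qquad
\frac d{dt}\log\cE_r\le C\Gamma,\qquad
\frac d{dt}\log\cE_k\le C\,C_k(|U|_r).
\end{equation}
For the last inequality we used $|\nabla^2u|_{L^\infty}\lesssim y$, which holds
since $r>d/2+2$.

Call the $i$-th pulse \emph{successful} if the solution survives it, it ends with
$y\le1/2$, and it raises each of $\log\Gamma$, $\log\cE_r$ and $\log\cE_{r+2}$ by
at most $2^{-i}$. Suppose that, up to a time $t$ in a pause, all pulses have been
successful and $y\le1$ in all pauses. Integrating \eqref{pause} successively for
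$\Gamma$, $\cE_r$ and $\cE_{r+2}$ bounds $|U(t)|_{r+2}$. Hence
\begin{equation}\label{Lam}
|\partial_tu(t)|_r\le\Lambda(t),
\end{equation}
where $\Lambda\ge1$ is an increasing deterministic function. It depends on
$\mathscr B$, but not on the lengths or strengths of the pulses and pauses.

We proceed by induction, with $\mathscr B_1=\mathscr B$. Suppose that, on the event
constructed so far, the state at the start of the $i$-th pulse lies in a
deterministic bounded set $\mathscr B_i\subset H^\infty$. The three logarithms
above are Lipschitz on bounded sets of $H^{r+2}$, and they do not increase under
$(q,u)\mapsto(q,0)$. Apply Lemma \ref{pulse} to $\mathscr B_i$, conditionally on
the past, with a sufficiently small $\delta\le2^{-i}\epsilon$. This gives a
deterministic pulse that, with conditional probability at least
$1-2^{-i}\epsilon$, is successful and ends in a bounded set $\mathscr B_i'$.

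If this pulse ends at time $t_i$, let the next pause have length
$1/(2\Lambda(t_i+1))$. By \eqref{Lam} and a continuity argument, $y\le1$ throughout
the pause. By \eqref{pause} and Proposition \ref{local}, the solution survives the
pause and ends in a deterministic bounded set $\mathscr B_{i+1}\subset H^\infty$.
This completes the induction.

The lengths of the pauses are bounded below on bounded time intervals, so
$t_i\to\infty$. With probability at least $1-\sum_i2^{-i}\epsilon=1-\epsilon$, every
step succeeds, and then $\tau^*=\infty$. \qed

\subsection{Proof of Theorem \ref{thN}}
We adapt the virial argument of \cite{Si,MUK}. Let the data be supported in a
closed ball $B_R$ centered at the origin. Put $\rho=\pi^{2/(\gamma-1)}$ and
$w=u/M$, and let $\xi(t,x)$ be the flow of $u$. By \eqref{w},
\[
\partial_tw+u\cdot\nabla w+\frac{2\gamma}{(\gamma-1)M}\,\pi\nabla\pi=0 .
\]
If $x\notin B_R$, then $\pi$ vanishes along $\xi(\cdot,x)$. Hence so does $w$, and
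$\xi(t,x)=x$. The solution is therefore supported in $B_R$ at all times.

Since $\rho(t,\xi)\det\nabla\xi=\rho_0$, the mass $\mathfrak m=\int\rho\,dx>0$ is
constant. Let $I=\frac12\int\rho|x|^2dx$ and $\mathcal J=\int\rho\,w\cdot x\,dx$.
We differentiate in Lagrangian coordinates and use that
$p=\pi^{2\gamma/(\gamma-1)}$ is $C^1$. With Jensen's inequality, this gives
\[
I'=M\mathcal J,\qquad
\mathcal J'=M\int\rho|w|^2dx+\frac dM\int\rho^\gamma dx\ge\frac{c_0}M,\qquad
c_0=d\,\mathfrak m^\gamma|B_R|^{1-\gamma}.
\]
Consequently,
\[
\frac12\mathfrak mR^2\ge I(T)\ge\mathcal J(0)\int_0^TM_t\,dt
+c_0\int_0^T\!\!\int_0^t\frac{M_t}{M_s}\,ds\,dt .
\]
If $M$ is a martingale, then $\EE M_t=\EE[M_t/M_s]=1$. Taking expectations gives
$\frac12\mathfrak mR^2\ge\mathcal J(0)T+\frac12c_0T^2$. This fails when $T$ exceeds
the positive root $T_0$ of the corresponding quadratic equation. \qed

\section{Appendix}\label{app}

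\subsection{Proof of Lemma \ref{tame}}
We begin with \eqref{t2}. Let $v_\alpha=\partial^\alpha v$. Skew-adjointness,
\eqref{fd} and $\mu\ge0$ give
\[
(\lambda\mathcal L^\eps v_\alpha,v_\alpha)\le
-(\inf\lambda)|\nabla^\eps v_\alpha|_{L^2}^2
+C|\nabla\lambda|_{L^\infty}|\nabla^\eps v_\alpha|_{L^2}|v_\alpha|_{L^2}.
\]
We have $|\mathcal L^\eps v|_{k-1}\lesssim|\nabla^\eps v|_k$ and
$|\mathcal L^\eps v|_{L^\infty}\lesssim|\nabla^2v|_{L^\infty}$. So \eqref{mo1}
yields
\[
|[\partial^\alpha,\lambda]\mathcal L^\eps v|_{L^2}\lesssim
|\nabla\lambda|_{L^\infty}|\nabla^\eps v|_k
+|\nabla\lambda|_{k-1}|\nabla^2v|_{L^\infty}.
\]
Summing over $\alpha$ proves \eqref{t2}.

In \eqref{t1} the projection $\mathcal P$ can be dropped, since it fixes
$v_\alpha$. By \eqref{t2}, \eqref{mo2} and Young's inequality, the viscous part
obeys the required bound. Write the first-order part as
$\sum_jA_j(U)\partial_j^\eps V$. By $(\mathbf H_1)$, the matrices
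$\Sigma_j=\operatorname{diag}(G(q),I)A_j(U)$ are symmetric. With
$V_\alpha=\partial^\alpha V$, \eqref{fd} gives
\[
2|(\Sigma_j\partial_j^\eps V_\alpha,V_\alpha)|
=|([\partial_j^\eps,\Sigma_j]V_\alpha,V_\alpha)|\le C(|U|_r)|V|_k^2 .
\]
Finally, by \eqref{mo1} and \eqref{mo2},
\[
|[\partial^\alpha,A_j(U)]\partial_j^\eps V|_{L^2}
\le C(|U|_r)\big(|V|_k+|U|_k|\nabla V|_{L^\infty}\big).
\]
These bounds give \eqref{t1}. \qed

\subsection{A stochastic Gronwall lemma}
The following standard fact is used repeatedly.

\begin{lemma}\label{super}
Let $\tau$ be the increasing limit of stopping times $\tau_i$. Let $X$, $a$ and $g$
be nonnegative and progressively measurable. Assume that, on each $[0,\tau_i]$, the
process $X$ is continuous, $a$ and $g$ are locally integrable, and
$dX\le(aX-g)\,dt+d\cM$. Put
\[
Y_t=e^{-\int_0^ta}X_t+\int_0^te^{-\int_0^sa}g(s)\,ds .
\]
Then, for all $t$, $i$ and $L>0$,
\[
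\EE[Y_{t\wedge\tau_i}\mid\mathscr F_0]\le X_0,\qquad
\PP\Big(\sup_{t<\tau}Y_t\ge L\,\Big|\,\mathscr F_0\Big)\le X_0/L .
\]
\end{lemma}

\begin{proof}
By the product rule,
$0\le Y_{t\wedge\tau_i}\le X_0+\int_0^{t\wedge\tau_i}e^{-\int_0^sa}\,d\cM_s$. The
right-hand side is a nonnegative local martingale, hence a supermartingale. This
gives the first bound. The second follows from the maximal inequality for
supermartingales on letting $i\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag} \textsc{Agresti, A.} (2026). On the absence of blow-up in the 3D
Navier--Stokes equations with transport noise. arXiv:2607.15140.

\bibitem{BMX} \textsc{Bagnara, M., Maurelli, M.} and \textsc{Xu, F.} (2025). No
blow-up by nonlinear It\^o noise for the Euler equations. \textit{Electron. J.
Probab.} \textbf{30}, Paper No.~81.

\bibitem{BV} \textsc{Berthelin, F.} and \textsc{Vovelle, J.} (2019). Stochastic
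isentropic Euler equations. \textit{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{52},
181--254.

\bibitem{BK} \textsc{Brandt, F.} and \textsc{Kukavica, I.} (2026). Regularizing the
Navier--Stokes equations by one noise component. arXiv:2611.02557.

\bibitem{BFH18} \textsc{Breit, D., Feireisl, E.} and \textsc{Hofmanov\'a, M.}
(2018). \textit{Stochastically Forced Compressible Fluid Flows}. De Gruyter.

\bibitem{BFH20} \textsc{Breit, D., Feireisl, E.} and \textsc{Hofmanov\'a, M.}
(2020). On solvability and ill-posedness of the compressible Euler system subject
to stochastic forces. \textit{Anal. PDE} \textbf{13}, 371--402.

\bibitem{BM} \textsc{Breit, D.} and \textsc{Mensah, P. R.} (2019). Stochastic
compressible Euler equations and inviscid limits. \textit{Nonlinear Anal.}
\textbf{184}, 218--238.

\bibitem{CGSS} \textsc{Cao-Labora, G., G\'omez-Serrano, J., Shi, J.} and
\textsc{Staffilani, G.} (2023). Non-radial implosion for compressible Euler and
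Navier--Stokes in $\mathbb T^3$ and $\mathbb R^3$. arXiv:2310.05325.

\bibitem{CL} \textsc{Crisan, D.} and \textsc{Lang, O.} (2024). Global solutions for
stochastically controlled fluid dynamics models. arXiv:2403.05923.

\bibitem{FL} \textsc{Flandoli, F.} and \textsc{Luo, D.} (2021). High mode transport
noise improves vorticity blow-up control in 3D Navier--Stokes equations.
\textit{Probab. Theory Related Fields} \textbf{180}, 309--363.

\bibitem{Fr} \textsc{Friedrichs, K. O.} (1954). Symmetric hyperbolic linear
differential equations. \textit{Comm. Pure Appl. Math.} \textbf{7}, 345--392.

\bibitem{GV} \textsc{Glatt-Holtz, N.} and \textsc{Vicol, V.} (2014). Local and
global existence of smooth solutions for the stochastic Euler equations with
multiplicative noise. \textit{Ann. Probab.} \textbf{42}, 80--145.

\bibitem{HLL} \textsc{Hong, W., Li, S.} and \textsc{Liu, W.} (2025). Stochastic
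forced 3D Navier--Stokes equations in $\mathbb H^{1/2}$-space. arXiv:2511.15223.

\bibitem{KTW} \textsc{Karlsen, K. H., Tang, H.} and \textsc{Wang, F.-Y.} (2026).
Stochastic Euler equations with pseudo-differential noise: continuous and
discontinuous perturbations in compressible and incompressible flows.
arXiv:2605.16963.

\bibitem{Ka} \textsc{Kato, T.} (1975). The Cauchy problem for quasi-linear
symmetric hyperbolic systems. \textit{Arch. Ration. Mech. Anal.} \textbf{58},
181--205.

\bibitem{Kh} \textsc{Khasminskii, R.} (2012). \textit{Stochastic Stability of
Differential Equations}, 2nd ed. Springer.

\bibitem{Kim} \textsc{Kim, J. U.} (2011). On the stochastic quasi-linear symmetric
hyperbolic system. \textit{J. Differential Equations} \textbf{250}, 1650--1684.

\bibitem{Lax} \textsc{Lax, P. D.} (1964). Development of singularities of solutions
of nonlinear hyperbolic partial differential equations. \textit{J. Math. Phys.}
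\textbf{5}, 611--613.

\bibitem{Maj} \textsc{Majda, A.} (1984). \textit{Compressible Fluid Flow and Systems
of Conservation Laws in Several Space Variables}. Springer.

\bibitem{MUK} \textsc{Makino, T., Ukai, S.} and \textsc{Kawashima, S.} (1986). Sur
la solution \`a support compact de l'\'equation d'Euler compressible.
\textit{Japan J. Appl. Math.} \textbf{3}, 249--257.

\bibitem{MRRS} \textsc{Merle, F., Rapha\"el, P., Rodnianski, I.} and
\textsc{Szeftel, J.} (2022). On the implosion of a compressible fluid II:
singularity formation. \textit{Ann. of Math. (2)} \textbf{196}, 779--889.

\bibitem{Si} \textsc{Sideris, T. C.} (1985). Formation of singularities in
three-dimensional compressible fluids. \textit{Comm. Math. Phys.} \textbf{101},
475--485.

\bibitem{TW} \textsc{Tang, H.} and \textsc{Wang, F.-Y.} (2022). A general framework
for solving singular SPDEs with applications to fluid models driven by
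pseudo-differential noise. arXiv:2208.08312.

\bibitem{Tay} \textsc{Taylor, M. E.} (2011). \textit{Partial Differential Equations
III: Nonlinear Equations}, 2nd ed. Springer.

\end{thebibliography}
\end{document}
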